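\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Fi}{\mathcal F^{-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Optimal non-uniform local limit theorems]{Optimal non-uniform local limit theorems for heavy-tailed lattice random variables and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

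\begin{document}

\begin{abstract}
We consider aperiodic random walks on $\Z^d$ in the domain of normal attraction of an $\alpha$-stable law, $\alpha\in(0,2)$. We prove that every polynomial rate in the uniform local central limit theorem, with or without fractional Edgeworth corrections, implies an error bound that decays in space, and we find the optimal decay. No regularity of the step distribution or of the spectral measure is assumed. This strengthens the main theorem of Chiarini, Jara and Ruszel under a hypothesis that is necessary and sufficient. As an application we obtain expansions of Green's functions and potential kernels with optimal remainder, for all indices and dimensions.
\end{abstract}

\maketitle

\section{Introduction and overview of the results}

Let $p^n$ be the law of a sum of $n$ i.i.d.\ lattice variables attracted to an $\alpha$-stable law, and let $\bar p^n$ be the corresponding stable density. The local central limit theorem (LCLT) says that $p^n-\bar p^n=o(n^{-d/\alpha})$ uniformly. Rates were classically derived from pseudo-moments or difference moments, see \cite{Banys,CW}. Chiarini, Jara and Ruszel \cite{CJR} replaced these by an assumption on the characteristic function $\phi$ of one step. They call a law on $\Z$ admissible if, as $\theta\to0$,
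\begin{equation}\label{eq:CJRclass}
\phi(\theta)=1-(\mu_\alpha-i\mu_\alpha'\sgn\theta)|\theta|^\alpha+\sum_{\beta\in R_\alpha}(\mu_\beta+i\mu'_\beta\sgn\theta)|\theta|^\beta+O(|\theta|^{2+\alpha}),
\end{equation}
with $\mu_\alpha>0$ and $R_\alpha\subset(\alpha,2+\alpha)$ finite. For aperiodic laws of this kind, their main result \cite[Theorem 3.1]{CJR} is
\begin{equation}\label{eq:CJR}
\sup_{x\in\Z}|p^n(x)-\bar p^n(x)|\lesssim n^{-(\beta_1+1-\alpha)/\alpha},\qquad \beta_1=\min(R_\alpha\cup\{2\alpha\}).
\end{equation}

The power of $n$ in \eqref{eq:CJR} cannot be improved in general. However, the bound ignores $x$, and so it cannot be summed over $n$ to give information on the Green's function at infinity. The non-uniform bound of \cite[Corollary 3.4]{CJR} also contains a term that does not depend on $x$.

Earlier estimates that do decay in $x$ are of two kinds. The first kind assumes only attraction. It includes the weighted local theorem of Basu \cite{Basu} for densities, and the local large deviation bound
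\begin{equation}\label{eq:LLD}
p^n(x)\lesssim n^{1-d/\alpha}(n^{1/\alpha}+|x-b_n|)^{-\alpha}
\end{equation}
of Caravenna and Doney \cite{CD}, extended by Berger \cite{B1,B2} and by Melbourne and Terhesiu \cite{MT}. Here $b_n$ is the centring. These estimates give no rate in the central zone. The second kind assumes a pointwise expansion of the step distribution, as in Agbor, Molchanov and Vainberg \cite{AMV}, or finite absolute pseudo-moments, as in \cite{CW}. Neither assumption follows from \eqref{eq:CJRclass}.

\subsection*{Overview of the results}
To simplify this overview, suppose that the limit is strictly stable and that its spectral measure has a bounded density. The second condition always holds for $d=1$.

\subsubsection*{1. Local central limit theorem}
Let $\gamma>\alpha$, and let $E_n$ be either $\bar p^n$ or a fractional Edgeworth expansion of it. Theorem \ref{thm:main} states that the uniform bound $|p^n-E_n|\lesssim n^{1-(d+\gamma)/\alpha}$ is \emph{equivalent} to
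\begin{equation}\label{eq:intro}
|p^n(x)-E_n(x)|\lesssim n^{1-d/\alpha}\Big(n^{1/\alpha}+|x|^{\frac{d+\alpha}{d+\gamma}}\Big)^{-\gamma}.
\end{equation}
Both are equivalent to a condition on a single step, which is strictly weaker than an expansion of $\phi$ with remainder $O(|\theta|^\gamma)$. The laws \eqref{eq:CJRclass} are covered with $\gamma=2+\alpha$, and the limiting case $\gamma=\alpha$ of \eqref{eq:intro} is \eqref{eq:LLD}. The theorem holds for every non-degenerate stable limit, including asymmetric limits of index $1$ and singular spectral measures. In general the power of $|x|$ is replaced by a radius read off from the spectral measure.

\subsubsection*{2. Optimality}
Theorem \ref{thm:opt} shows that every law satisfying \eqref{eq:intro} can be modified, without changing the expansion of $\phi$, so that the bound is attained at all times and all spatial scales simultaneously. In particular we find the exact range of weights $(1+|x|/n^{1/\alpha})^s$ that can be inserted in \eqref{eq:CJR}.

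\subsubsection*{3. Green's function estimates}
The expansions of \cite{CJR} require $d=1$, symmetry and $\alpha>2/3$, and the removal of these restrictions is left open in \cite[Section 4]{CJR}. Theorem \ref{thm:green} removes them and gives the optimal remainder. One consequence is a threshold: for $\alpha<1$, condition \eqref{eq:CJRclass} forces the usual first-order asymptotics of the Green's function if and only if $\alpha>(\sqrt{33}-5)/4\approx0.186$.

\subsection*{Structure of the article}
Section \ref{sec:def} fixes the setting, Section \ref{sec:res} states the results, and Section \ref{sec:disc} comments on their scope and on the methods. The upper bounds are proved in Section \ref{sec:lclt}, the extremal laws are built in Section \ref{sec:opt}, and Green's functions are treated in Section \ref{sec:green}. Three technical lemmas are collected in the Appendix.

\section{Definitions}\label{sec:def}

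We write $\jb x=1+|x|$, $\T^d=(-\pi,\pi]^d$, $B(z,r)$ for the closed ball and $\delta_z$ for the unit mass at $z$. Throughout,
\[N=n^{1/\alpha}.\]
Convolutions and the norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ are taken on $\Z^d$. We put $\hat f(\theta)=\sum_xf(x)e^{i\theta\cdot x}$ and $\Fi G(x)=(2\pi)^{-d}\int_{\R^d}G(\theta)e^{-i\theta\cdot x}d\theta$. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, may depend on the laws involved but not on times, points or radii.

Let $\alpha\in(0,2)$ and $b\in\R^d$. Let $\sigma$ be a finite measure on the unit sphere that is not carried by a proper linear subspace, and let $\nu$ be the measure $\sigma(d\xi)\,t^{-1-\alpha}dt$ in polar coordinates. Set
\[
\psi_0(\theta)=\int\big(1-e^{i\theta\cdot y}+i\theta\cdot y\one_{|y|\le1}\big)\nu(dy),\qquad\psi(\theta)=\psi_0(\theta)-i\theta\cdot b,\qquad\bar p^n=\Fi e^{-n\psi}.
\]
Every non-degenerate $\alpha$-stable law has this form, and $\re\psi\asymp|\theta|^\alpha$. Let $b_0=0$ and $b_n=nb+n\int_{1<|y|\le N}y\,\nu(dy)$. Scaling gives
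\begin{equation}\label{eq:scale}
n\psi(\theta/N)=\psi_0(\theta)-i\theta\cdot b_n/N.
\end{equation}
For $1\le k\le n$ we have $|b_k-\frac knb_n|\le kN\nu(|y|>k^{1/\alpha})\lesssim N$. Hence
\begin{equation}\label{eq:centre}
|b_k+b_l-b_n|\lesssim N\qquad\text{if }k+l\in\{n-1,n\}.
\end{equation}
If $\psi$ is homogeneous of degree $\alpha$, then $b_n=Nb$.

Let $X$ have law $p$ on $\Z^d$, let $\phi=\hat p$, and let $S_n$, with law $p^n$, be a sum of $n$ independent copies of $X$.

\begin{definition}
The law $p$ is \emph{attracted} if it is aperiodic, meaning that $|\phi|<1$ on $\T^d\setminus\{0\}$, and $\log\phi(\theta)=-\psi(\theta)+o(|\theta|^\alpha)$ as $\theta\to0$.
\end{definition}

By \eqref{eq:scale}, the second condition says that $(S_n-b_n)/N$ converges to the law with exponent $\psi_0$. For an attracted law we have the standard bounds
\begin{equation}\label{eq:basic}
|\phi(\theta)|\le e^{-c|\theta|^\alpha}\ \text{ on }\T^d,\qquad\|p^n\|_\infty\lesssim N^{-d},\qquad\P(|S_n-b_n|\ge R)\lesssim nR^{-\alpha}.
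\end{equation}
The last one follows from the truncation inequality, because the characteristic function of $(S_n-b_n)/N$ is $\exp(-\psi_0(\theta)+O(|\theta|^\alpha))$ near $0$, uniformly in $n$, and $|\psi_0(\theta)|\lesssim|\theta|^{\alpha/2}$ there.

\begin{definition}
Let $\gamma>\alpha$. A \emph{correction} is a sum $\kappa=\sum_{\beta\in J}\kappa_\beta$, where $J\subset(\alpha,\gamma)$ is finite and possibly empty, and each $\kappa_\beta\in C^\infty(\R^d\setminus\{0\})$ is positively homogeneous of degree $\beta$, with $\kappa_\beta(-\theta)=\overline{\kappa_\beta(\theta)}$. Put $\beta_1=\min(J\cup\{\gamma\})$, and let $M\ge0$ be the least integer with $(M+1)(\beta_1-\alpha)\ge\gamma-\alpha$. The \emph{fractional Edgeworth expansion} is
\[
E_n=\Fi\Big[e^{-n\psi}\sum_{j=0}^M\frac{(n\kappa)^j}{j!}\Big].
\]
An attracted law is \emph{admissible of order $\gamma$} if $\log\phi=-\psi+\kappa+O(|\theta|^\gamma)$ at $0$.
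\end{definition}

If $\kappa=0$, then $E_n=\bar p^n$. Taking logarithms shows that an aperiodic law satisfying \eqref{eq:CJRclass} is admissible of order $2+\alpha$, with $\psi$ homogeneous and with $\beta_1$ as in \eqref{eq:CJR}.

\begin{definition}
With suprema taken over the unit sphere, let
\[
\omega(u)=u\,\frac{\sup_\xi\sigma(B(\xi,u))}{\sup_\xi\sigma(B(\xi,1))}\quad(0<u\le1),\qquad\omega(u)=1\quad(1\le u\le\infty),
\]
and $\Lambda(r,R)=R^{-\alpha}\omega(r/R)$. The \emph{critical radius} is
\[
\rho(R)=\inf\{r\in(0,R]:\Lambda(r,R)\ge r^{-\gamma}\}\quad(R\ge1),\qquad\rho(R)=1\quad(0\le R<1).
\]
\end{definition}

Up to constants, $\Lambda(r,R)$ is the largest $\nu$-mass of a ball of radius $r$ outside $B(0,R)$; see Lemma \ref{lem:rho}. If $\sup_\xi\sigma(B(\xi,u))\asymp u^{s-1}$, then $\rho(R)\asymp\jb R^{(s+\alpha)/(s+\gamma)}$. Thus $s=1$ when $\sigma$ has an atom, while for $d=1$ or a bounded spectral density
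\[
\rho(R)\asymp\jb R^{\tau},\qquad\tau:=\frac{d+\alpha}{d+\gamma}<1.
\]

Finally, fix an even $\chi\in C^\infty(\R^d)$ with $\one_{B(0,1)}\le\chi\le\one_{B(0,2)}$. For $r\ge1$ let $w_r$ be the restriction of $\Fi[\chi(r\,\cdot)]$ to $\Z^d$. Then $\hat w_r=\chi(r\,\cdot)$ on $\T^d$, and $|w_r(y)|\lesssim r^{-d}\jb{y/r}^{-L}$ for every $L$. Fix also an even Schwartz function $F\ge\one_{B(0,1)}$ whose Fourier transform is supported in $B(0,1)$. One can take a large multiple of $(\Fi G)^2$, with $G\ge0$ a smooth even bump supported in $B(0,1/2)$.

\section{Results}\label{sec:res}

\subsection{Local central limit theorem}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\alpha\in(0,2)$. Let $p$ be attracted, let $\gamma>\alpha$, and let $\kappa$ be a correction. The following are equivalent.
\begin{itemize}
\item[(a)] For all $n\ge1$, $\ \|p^n-E_n\|_\infty\lesssim nN^{-d-\gamma}$.
\item[(b)] For all $n\ge1$ and $x\in\Z^d$,
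\[
|p^n(x)-E_n(x)|\lesssim nN^{-d}\big(N+\rho(|x-b_n|)\big)^{-\gamma}.
\]
\item[(c)] For all $r\ge1$, $\ \big\|\Fi[\chi(r\,\cdot)(\phi-e^{\kappa-\psi})]\big\|_\infty\lesssim r^{-d-\gamma}$.
\end{itemize}
They hold whenever $p$ is admissible of order $\gamma$ with correction $\kappa$.
\end{theorem}

The next theorem shows that (b) is the best bound that decreases with $|x-b_n|$, for every stable limit and every correction. For laws with full tails it is best possible at each individual pair $(n,x)$.

\begin{theorem}\label{thm:opt}
Let $p$ satisfy the equivalent conditions of Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] There is a law $\tilde p\ge p/2$, symmetric if $p$ is, whose characteristic function is $\phi+O(|\theta|^\gamma)$, such that for all $n\ge1$ and $R\ge0$
\[
\sup_{|x-b_n|\ge R}|\tilde p^n(x)-E_n(x)|\asymp nN^{-d}(N+\rho(R))^{-\gamma}.
\]
\item[(ii)] Suppose that $p(y)\gtrsim\jb y^{-d-\alpha}$ on $\Z^d$. For every $n\ge1$ and $x\in\Z^d$ there is a law $q\ge p/2$ with $|\hat q-\phi|\le|\theta|^\gamma$ on $\T^d$ and
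\[
q^n(x)-p^n(x)\ge c\,nN^{-d}(N+|x-b_n|^\tau)^{-\gamma},
\]
where $c>0$ does not depend on $n$ or $x$.
\end{itemize}
\end{theorem}

For the class studied in \cite{CJR} we obtain the following optimal form of \eqref{eq:CJR}.

\begin{corollary}\label{cor:CJR}
Let $p$ be an aperiodic law on $\Z$ satisfying \eqref{eq:CJRclass}. Then
\begin{equation}\label{eq:cor}
|p^n(x)-\bar p^n(x)|\lesssim\frac{n}{(N+|x|)^{1+\beta_1}}+\frac{n}{N\big(N+|x|^{\frac{1+\alpha}{3+\alpha}}\big)^{2+\alpha}}.
\end{equation}
Moreover, the bound
\begin{equation}\label{eq:weight}
\sup_{x\in\Z}\,\jb{x/N}^s\,|p^n(x)-\bar p^n(x)|\lesssim n^{-(\beta_1+1-\alpha)/\alpha}
\end{equation}
holds for all aperiodic laws with the same expansion \eqref{eq:CJRclass} as $p$ if and only if
\[
s\le s_*:=(1+\alpha)\min\Big\{\frac{2+\alpha-\beta_1}{2},\ \frac{2+\alpha}{3+\alpha}\Big\}.
\]
\end{corollary}

The passage from uniform to non-uniform bounds does not need a polynomial rate. The error at a distant point at time $n$ is always controlled by the uniform error at any later time.

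\begin{theorem}\label{thm:free}
Let $p$ be attracted and put $\Delta_m=m^{d/\alpha}\|p^m-\bar p^m\|_\infty$. For all $1\le n\le m$ and $x\in\Z^d\setminus\{b_n\}$,
\[
|p^n(x)-\bar p^n(x)|\lesssim nN^{-d}\Big(\frac{\Delta_m+e^{-cm}}{m}+\Lambda(m^{1/\alpha},|x-b_n|)\Big).
\]
\end{theorem}

Using only $\Delta_m\lesssim1$ and taking $m\approx|x-b_n|^\alpha$, one recovers \eqref{eq:LLD} for attracted laws.

\subsection{Green's function and potential kernel}
In this subsection $\psi$ is homogeneous of degree $\alpha$ and smooth away from $0$. This holds for the laws \eqref{eq:CJRclass}. We also assume $\gamma>2\alpha-d$, which is a restriction only if $d=1<\alpha$. Let
\[
g(x)=\sum_{n\ge0}p^n(x)\quad(\alpha<d),\qquad a(x)=\sum_{n\ge0}\big(p^n(x)-p^n(0)\big)\quad(d=1\le\alpha).
\]
Expand $1/(1-e^{-w})=1/w+1/2+\cdots$ at $w=\psi(1-\kappa/\psi)$ and collect the terms of equal degree. Near $0$ this gives
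\begin{equation}\label{eq:h}
\frac1{1-e^{\kappa-\psi}}=\sum_{\lambda\in I}h_\lambda+h_*,\qquad|\partial^jh_*(\theta)|\lesssim|\theta|^{\gamma-2\alpha-|j|}\ \text{ for all }j.
\end{equation}
Here $I\subset[-\alpha,\gamma-2\alpha)$ is finite, $h_\lambda$ is homogeneous of degree $\lambda$ and smooth away from $0$, and $h_{-\alpha}=1/\psi$.

We use the fact that the Fourier transform of a homogeneous distribution of degree $\lambda$ that is smooth away from $0$ is homogeneous of degree $-d-\lambda$ and smooth away from $0$ \cite[Theorems 7.1.16 and 7.1.18]{Hor}. If $\alpha<d$, let $H_\lambda=\Fi h_\lambda$ on $\R^d\setminus\{0\}$. If $d=1\le\alpha$, let $H_\lambda$ be, on each half-line, the primitive of $\Fi[-i\theta h_\lambda]$ that is a multiple of $|x|^{-1-\lambda}$, or of $\log|x|$ when $\lambda=-1$. Put
\[
\mathcal E(R)=\begin{cases}R^{-\tau\gamma},&d>2\alpha,\\R^{-\tau\gamma}\log R,&d=2\alpha,\\R^{-\tau(d+\gamma-2\alpha)},&d<2\alpha.\end{cases}
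\]

\begin{theorem}\label{thm:green}
Let $p$ satisfy the conditions of Theorem \ref{thm:main}. As $|x|\to\infty$,
\[
g(x)=\sum_{\lambda\in I}H_\lambda(x)+O(\mathcal E(|x|)),\qquad\text{respectively}\qquad a(x)=\sum_{\lambda\in I}H_\lambda(x)+C_{\sgn x}+O(\mathcal E(|x|)),
\]
for some constants $C_\pm$. If $d=2\alpha$, assume in addition that $\bar p^1(0)>0$, as is true for symmetric laws. Then for the law $\tilde p$ of Theorem \ref{thm:opt}(i), the supremum of the absolute remainder over $|x|\ge R$ is $\asymp\mathcal E(R)$ for large $R$.
\end{theorem}

For example, a symmetric law with $R_\alpha=\varnothing$ in \eqref{eq:CJRclass} is called repaired in \cite{CJR}. For such a law $h_\lambda=0$ unless $\lambda=-\alpha$, and when $\alpha>1/2$ the optimal remainder is
\[
O\big(|x|^{-(1+\alpha)(3-\alpha)/(3+\alpha)}\big).
\]
The decay exponents in \cite[Theorems 3.5, 3.7 and 3.8]{CJR} are, up to arbitrarily small terms, $(2-\alpha)/3$ for $\alpha\ge1$ and $\alpha(2-\alpha)/(2+\alpha)$ for $2/3<\alpha<1$. At $\alpha=1$ the exponent improves from $1/3$ to $1$.

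\begin{corollary}\label{cor:SRT}
Let $\alpha<d$ and let $p$ satisfy the conditions of Theorem \ref{thm:main}. If $2\alpha\gamma>d(d-\alpha)$, then $g(x)=H_{-\alpha}(x)+o(|x|^{\alpha-d})$. If $2\alpha\gamma\le d(d-\alpha)$, this fails for $\tilde p$.
\end{corollary}

For $d=1$ and $\gamma=2+\alpha$ the condition reads $2\alpha^2+5\alpha>1$, which is the threshold announced in the introduction. As $\gamma\downarrow\alpha$ it becomes the classical condition $\alpha>d/2$ of Williamson \cite{Wil}. For $d=1$, a criterion of a different nature, in terms of the local behaviour of the step distribution, is given in \cite{CD}.

\section{Discussion of the results}\label{sec:disc}

\subsection*{The critical radius and the method}
The following heuristic explains $\rho$. Moving a mass $m$ inside a ball of radius $r$, while keeping enough moments fixed, changes $\phi$ by $O(mr^\gamma|\theta|^\gamma)$. So condition (c) allows a mass $r^{-\gamma}$ to be rearranged at scale $r$. At distance $R$, only a mass $\Lambda(r,R)$ is available, since probabilities are non-negative. The two quantities balance at $r=\rho(R)$. Hence the heaviest possible atom at distance $R$ has mass $\rho(R)^{-\gamma}$, and one jump to it contributes $nN^{-d}\rho(R)^{-\gamma}$ to $p^n$.

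Several tools in the proofs are classical. Majorants with compactly supported Fourier transform go back at least to Stone \cite{Stone}, and are used for local large deviations in \cite{MT}. The proof of Lemma \ref{lem:step} is that of the local form of Wiener's lemma. The reduction to a few atoms in Section \ref{sec:opt} is the Carath\'eodory argument behind Tchakaloff's quadrature theorem \cite{Tch}. The mass of spherical caps governs the tails of stable densities in the work of Watanabe \cite{Wat}. Characterising a rate through one summand, as in (a)$\Leftrightarrow$(c), is in the tradition of Ibragimov (see \cite{IL}) and Hall \cite{Hall}. Our main contributions are statement (b) and its optimality.

\subsection*{Examples}
Admissible laws exist for every $\psi$ and every $\gamma$. Indeed, convolve $\bar p^1$ with $F/\int F$ on $\R^d$ and restrict the result to $\Z^d$. This gives a law whose characteristic function on $\T^d$ is $e^{-\psi}$ times a smooth even function, and one takes for $\kappa$ a Taylor polynomial of the logarithm of that function.

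Condition (c) is strictly weaker than admissibility. Let $d=1$ and let $p(y)\gtrsim\jb y^{-1-\alpha}$ be admissible of order $\gamma$. With $c_0$ small and $k_0$ large, add to $p$ the function
\[
c_0\sum_{k\ge k_0}2^{-k(1+\alpha)}F(2^{-k}y)\sin(2^{-k\tau}y).
\]
The $k$-th term has transform supported in $|\theta\mp2^{-k\tau}|\le2^{-k}$, where its height is $\asymp|\theta|^{\alpha/\tau}$, and $\alpha<\alpha/\tau<\gamma$. So the new law is attracted, but it is not admissible of order $\gamma$ with the same correction. It satisfies (c), because only the terms with $2^{k\tau}\gtrsim r$ survive convolution with $w_r$.

\subsection*{What is not covered}
Our bound depends on $x$ only through $|x-b_n|$. When $\sigma$ is singular or vanishes somewhere, the error may be smaller in particular directions, and we do not determine it there. We also do not treat slowly varying normalisations, or corrections that are singular away from the origin.

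\section{Proofs of the local central limit theorems}\label{sec:lclt}

Fix $\eps\in(0,1)$ such that $|\kappa|\le\frac12\re\psi$ on $B(0,2\eps)$, and put $r_0=2/\eps$. For $n\ge0$ and $r\ge1$ define
\[
Q_n=\Fi\big[\chi(\cdot/\eps)e^{n(\kappa-\psi)}\big],\qquad D_n=p^n-Q_n,\qquad\Theta(r)=r^d\|D_1*w_r\|_\infty.
\]
Condition (c) is equivalent to $\Theta(r)\lesssim r^{-\gamma}$, since the two agree for $r\ge r_0$ and are trivial for $r\le r_0$.

On $B(0,\eps)$ the integrands defining $Q_n$ and $E_n$ differ by at most $|n\kappa|^{M+1}e^{-n\re\psi/2}$. Outside this ball both have integral $O(e^{-cn})$. By the choice of $M$,
\begin{equation}\label{eq:QE}
\|Q_n-E_n\|_\infty\lesssim nN^{-d-\gamma},\qquad\text{and}\qquad\|Q_n-E_n\|_\infty\lesssim e^{-cn}\ \text{ if }\kappa=0.
\end{equation}
The other properties of $Q_n$ and $E_n$ that we need are in Lemma \ref{lem:kernel}.

Call $K:\Z^d\to\R$ an \emph{$n$-kernel} if, for some $v\in\R^d$,
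\[
|\hat K(\theta)|\lesssim e^{-cn|\theta|^\alpha}\ \text{ on }\T^d,\qquad\sum_y|K(y)|\jb{(y-v)/N}^{\alpha/2}\lesssim1,
\]
with constants independent of $n$. By \eqref{eq:basic}, $p^l$ is an $n$-kernel for $n/3\le l\le n$. By \eqref{eq:centre}, \eqref{eq:basic} and the case $r=\infty$ of \eqref{eq:K1}, so is
\[
K_n=\frac1n\sum_{k=0}^{n-1}p^k*Q_{n-1-k},
\]
with $v=b_n$. Note that $\sum_yK_n(y)=1$. On $B(0,\eps)$ we have $\hat Q_l=\hat Q_1^{\,l}$, and hence $\hat D_n=n\hat D_1\hat K_n$. On the rest of $\T^d$ both sides are $O(e^{-cn})$. Therefore
\begin{equation}\label{eq:tele}
D_n*w_r=n\,D_1*w_r*K_n\quad(r\ge r_0),\qquad\|D_n-nD_1*K_n\|_\infty\lesssim e^{-cn}.
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $K$ be an $n$-kernel and $\lambda\ge0$. If $\|f\|_\infty\le M_0$ and $\|f*w_s\|_\infty\le M_0s^{-\lambda}$ for $1\le s\le N$, then $\|f*K\|_\infty\lesssim M_0N^{-\lambda}$.
\end{lemma}

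\begin{proof}
We may assume $N\ge2$. Let $1\le s\le N$ and $H=K-K*w_s$. Parseval's identity gives $\|H\|_2\lesssim N^{-d/2}e^{-c(N/s)^\alpha}$, and $H$ satisfies the same moment bound as $K$. Use Cauchy--Schwarz on $B(v,tN)$ and the moment bound outside it. For every $t\ge1$ we get $\|H\|_1\lesssim t^{d/2}e^{-c(N/s)^\alpha}+t^{-\alpha/2}$. Optimising in $t$,
\[
\|K-K*w_s\|_1\lesssim e^{-c(N/s)^\alpha}.
\]
Put $s_j=2^{-j}N$ and choose $j_0$ with $s_{j_0}\in[2,4)$. Write
\[
K=K*w_N+\sum_{j=1}^{j_0}K*(w_{s_j}-w_{s_{j-1}})+(K-K*w_{s_{j_0}}).
\]
The $j$-th term of the sum has $\ell^1$ norm $\lesssim e^{-c2^{j\alpha}}$, and it is unchanged by convolution with $w_{s_j/2}$. Thus
\[
\|f*K\|_\infty\lesssim M_0N^{-\lambda}\sum_{j\ge0}2^{j\lambda}e^{-c2^{j\alpha}}+M_0e^{-cn}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:step}
There is $A\ge r_0$ such that $\Theta(r)\lesssim r^d\|D_m\|_\infty/m$ for all $m\ge1$ and $r\ge Am^{1/\alpha}$.
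\end{lemma}

\begin{proof}
Let $f=D_1*w_r$, so that $f=f*w_{r/2}$. Let $K=K_m(\cdot+v)$, where $v$ is a lattice point nearest to $b_m$. Since $K$ has total mass $1$,
\[
\|w_{r/2}-w_{r/2}*K\|_1\lesssim\sum_y|K(y)|\min\{1,|y|/r\}\lesssim(m^{1/\alpha}/r)^{\alpha/2}.
\]
For $A$ large the left side is at most $1/2$, and then $\|f-f*K\|_\infty\le\frac12\|f\|_\infty$. By \eqref{eq:tele},
\[
\|f\|_\infty\le2\|f*K_m\|_\infty=\frac2m\|D_m*w_r\|_\infty\lesssim\frac{\|D_m\|_\infty}m.\qedhere
\]
\end{proof}

The next proposition is where the positivity of $p^n$ is used.

\begin{proposition}\label{prop:key}
Let $n\ge1$, $r\ge\max\{N,r_0\}$ and $R>0$. For all $z\in\R^d$,
\begin{equation}\label{eq:mass}
\P\big(S_n\in B(z,r),\ |S_n-b_n|\ge R\big)\lesssim n\big(\Theta(r)+\Lambda(r,R)\big).
\end{equation}
For all $x\in\Z^d$ with $|x-b_n|\ge R$,
\begin{equation}\label{eq:point}
p^n(x)+|Q_n(x)|+|E_n(x)|\lesssim nN^{-d}\big(\Theta(r)+\Lambda(r,R)\big).
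\end{equation}
\end{proposition}

\begin{proof}
If $R\le4r$, then $\Lambda(r,R)\gtrsim R^{-\alpha}$ and \eqref{eq:mass} follows from \eqref{eq:basic}. Otherwise we may assume that $R':=|z-b_n|\ge3R/4$, since the event is empty if this fails. Then $R'\ge2r$. Put
\[
f(y)=F\Big(\frac{y-z}r\Big)\frac{|y-b_n|^2}{R'^2}.
\]
We have $0\le f(y)\lesssim\jb{(y-z)/r}^{-d-1}$ everywhere and $f\ge1/4$ on $B(z,r)$. The Fourier transform of $f$ is supported in $B(0,1/r)$, so $f=f*w_r$. By \eqref{eq:tele},
\[
\Big|\sum_yD_n(y)f(y)\Big|\le\|D_n*w_r\|_\infty\|f\|_1\lesssim n\Theta(r).
\]
It remains to bound $\sum|Q_n|f$. On $\{|y-b_n|>R'/2\}$, cover by balls of radius $r$ with bounded overlap and apply \eqref{eq:K1}. This gives $O(n\Lambda(r,R'))$. On the complement, $f(y)\lesssim(r/R')^d|y-b_n|^2/R'^2$. Integrating the case $r=\infty$ of \eqref{eq:K1} gives
\[
\sum_{|y-b_n|\le R'}|Q_n(y)|\,|y-b_n|^2\lesssim nR'^{\,2-\alpha}.
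\]
So the complement contributes $O(nr^dR'^{-d-\alpha})=O(n\Lambda(r,R'))$. As $p^n$ and $f$ are non-negative, \eqref{eq:mass} follows.

In \eqref{eq:point}, the terms $Q_n$ and $E_n$ are handled by \eqref{eq:K2}. For $p^n$, the case $n=1$ is contained in \eqref{eq:mass}. If $R\le CN$, then $n\Lambda(r,R)\gtrsim1$ and \eqref{eq:basic} suffices. So let $n\ge2$ and $R>CN$ with $C$ large, and put $k=\lfloor n/2\rfloor$, $l=n-k$. By \eqref{eq:centre}, the event $S_n=x$ forces $|S_k-b_k|\ge R/4$ or $|S_n-S_k-b_l|\ge R/4$. Hence
\[
p^n(x)\le f_k*p^l(x)+f_l*p^k(x),\qquad f_j(y)=p^j(y)\one_{|y-b_j|\ge R/4}.
\]
By \eqref{eq:mass}, for $j\in\{k,l\}$ the mass of $f_j$ in any ball of radius $N$ is at most a constant times $M_0:=n(\Theta(r)+\Lambda(r,R))$. Therefore $\|f_j\|_\infty\lesssim M_0$, and $\|f_j*w_s\|_\infty\lesssim M_0s^{-d}$ for $1\le s\le N$. Lemma \ref{lem:smooth} with $\lambda=d$ completes the proof.
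\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:QE}, condition (a) is equivalent to $\|D_n\|_\infty\lesssim nN^{-d-\gamma}$.

(a)$\Rightarrow$(c). For $r\ge A$, apply Lemma \ref{lem:step} with $m=\lfloor(r/A)^\alpha\rfloor$.

(c)$\Rightarrow$(a). Apply Lemma \ref{lem:smooth} with $f=D_1$, $K=K_n$ and $\lambda=d+\gamma$, and use \eqref{eq:tele}.

(a)$\Rightarrow$(b). Let $R=|x-b_n|$. If $\rho(R)\le r_0N$, then (b) follows from (a). Otherwise take $r=\rho(R)$ in \eqref{eq:point}. We have $\Theta(r)\lesssim r^{-\gamma}$ by (c), and $\Lambda(r,R)\asymp r^{-\gamma}$ by Lemma \ref{lem:rho}. This gives (b).

The implication (b)$\Rightarrow$(a) is immediate. Finally, an admissible law satisfies $|\phi-e^{\kappa-\psi}|\lesssim|\theta|^\gamma$ on $B(0,2)$, which implies (c).
\end{proof}

The same proof shows that (b) also holds with $Q_n$ in place of $E_n$.

\begin{proof}[Proof of Theorem \ref{thm:free}]
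Take $\kappa=0$ and $r=Am^{1/\alpha}$. Lemma \ref{lem:step} and \eqref{eq:QE} give $\Theta(r)\lesssim(\Delta_m+e^{-cm})/m$. Now apply \eqref{eq:point}.
\end{proof}

\section{Construction of extremal distributions}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
Write $R_k=2^k$ and $\rho_k=\rho(R_k)$.

\emph{Step 1. For large $k$ there is a set $A_k\subset\Z^d\cap\{\frac78R_k\le|y|\le\frac98R_k\}$ of diameter $\lesssim\rho_k$ with $p(A_k)\gtrsim\rho_k^{-\gamma}$.}

Let $R=R_k$ and $r=A_1\rho_k$, where $A_1\ge1$ is fixed below. Put $\Lambda=\Lambda(r,R)$, so that $\Lambda\gtrsim\rho_k^{-\gamma}$ and $\Lambda\gtrsim r^dR^{-d-\alpha}$. Since $r\lesssim R^\tau$, we have $(r/R)^L=o(\Lambda)$ for $L$ large. By Lemma \ref{lem:rho} there is $z$ with $|z|=R$ and $\nu(B(z,r))\gtrsim\Lambda$. Let $f=F((\cdot-z)/r)$. As $f=f*w_r$, condition (c) gives
\begin{equation}\label{eq:small}
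\Big|\sum D_1f\Big|\lesssim r^{-\gamma}\lesssim A_1^{-\gamma}\Lambda.
\end{equation}
The transforms of $Q_1$ and $f$ are supported inside $\T^d$, so Parseval's identity gives $\sum Q_1f=\int Q_1f$. By \eqref{eq:rep},
\[
\sum Q_1f=\int G(v)\Phi(v)\,dv,\qquad\Phi(v)=\E f(Y+v),\qquad\int G=1,\qquad|G(v)|\lesssim\jb v^{-d-\beta_1}.
\]
The event that $Y$ consists of exactly one jump shows that $\Phi(0)\gtrsim\nu(B(z,r))\gtrsim\Lambda$. For $|v|\le R/2$, separate the cases $|Y|\ge R/4$ and $|Y|<R/4$ and use \eqref{eq:conc}. This gives
\[
\Phi(v)+r|\nabla\Phi(v)|\lesssim\Lambda+(r/R)^L\lesssim\Lambda.
\]
Since also $\int\Phi\lesssim r^d$ and $\beta_1>\alpha$, we obtain
\[
\Big|\int G\Phi-\Phi(0)\Big|\lesssim\Lambda\int|G(v)|\min\{1,|v|/r\}\,dv+r^dR^{-d-\beta_1}=o(\Lambda).
\]
The constants in \eqref{eq:small} and in the lower bound for $\Phi(0)$ do not depend on $A_1$. Fixing $A_1$ large, we get $\sum pf\gtrsim\Lambda$ for all large $k$. The points outside $B(z,R/8)$ contribute $O((r/R)^L)=o(\Lambda)$ to this sum. Cover $B(z,R/8)$ by balls of radius $r$ with bounded overlap. By the decay of $F$, one of them meets $B(z,R/8)$ in a set of $p$-mass $\gtrsim\Lambda$. This set is $A_k$.

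\emph{Step 2. Definition of $\tilde p$.}
The sets $A_k$, $k\ge k_0$, are disjoint. Let $\mu_k$ be the multiple of $p\one_{A_k}$ with mass $c_0\rho_k^{-\gamma}$, where $c_0$ is so small that $\mu_k\le p/2$ for all $k$. Let $D$ be the number of monomials of degree at most $\lfloor\gamma\rfloor$. By Carath\'eodory's theorem for convex cones, there is a non-negative measure $\mu_k'$ on $A_k$, with at most $D$ atoms, that has the same moments as $\mu_k$ up to degree $\lfloor\gamma\rfloor$. Put
\[
\tilde p=p+\sum_{k\ge k_0}(\mu_k'-\mu_k).
\]
This is a probability with $\tilde p\ge p/2$, so it is aperiodic. Taylor's formula about a point of $A_k$ gives
\[
|\hat\mu_k'(\theta)-\hat\mu_k(\theta)|\lesssim\rho_k^{-\gamma}\min\{1,(\rho_k|\theta|)^{\lfloor\gamma\rfloor+1}\}.
\]
By Lemma \ref{lem:rho} the $\rho_k$ grow geometrically, so the sum over $k$ is $O(|\theta|^\gamma)$. Hence $\tilde p$ is attracted and satisfies (c), and the upper bound in (i) follows from Theorem \ref{thm:main}. Moreover, there are points $z_k\in A_k$ with
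\[
\tilde p(z_k)\ge m_k:=c_0\rho_k^{-\gamma}/(2D).
\]
If $p$ is symmetric, replace $\tilde p$ by its symmetrisation, which has all the same properties.

\emph{Step 3. The lower bound.}
Write $\tilde p=m_k\delta_{z_k}+\pi$ with $\pi\ge0$. Expanding convolution powers gives $\tilde p^n\ge nm_k\,\delta_{z_k}*\pi^{n-1}$, and for $n\ge2$ also $\tilde p^{n-1}-\pi^{n-1}\le(n-1)m_k\,\delta_{z_k}*\tilde p^{n-2}$. With \eqref{eq:basic}, for all $y$ and $n\ge1$,
\begin{equation}\label{eq:jump}
\tilde p^n(z_k+y)\ge nm_k\big(\tilde p^{n-1}(y)-Cnm_kN^{-d}\big).
\end{equation}
By \eqref{eq:basic} and the pigeonhole principle, there is $y_n$ with $|y_n-b_n|\lesssim N$ and $\tilde p^{n-1}(y_n)\gtrsim N^{-d}$.

Let $\eta>0$ be small, suppose that $N\le\eta\rho_k$, and put $x=z_k+y_n$. Then $|x-b_n|\ge R_k/2$ and $nm_k\lesssim\eta^\alpha$. Hence \eqref{eq:jump} gives $\tilde p^n(x)\gtrsim nN^{-d}\rho_k^{-\gamma}$. On the other hand, by \eqref{eq:K2} and the monotonicity of $\omega(u)/u$,
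\[
|E_n(x)|\lesssim nN^{-d}\Lambda(N,R_k)\le\eta\,nN^{-d}\Lambda(\rho_k,R_k)\lesssim\eta\,nN^{-d}\rho_k^{-\gamma}.
\]
Fixing $\eta$ small, we get $\tilde p^n(x)-E_n(x)\gtrsim nN^{-d}\rho_k^{-\gamma}$.

Given $n$ and $R$, take the least $k\ge k_0$ with $R_k\ge2R$ and $\eta\rho_k\ge N$. Minimality and Lemma \ref{lem:rho} give $\rho_k\lesssim N+\rho(R)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
Choose $y_n$ with $|y_n-b_n|\lesssim N$ and $p^{n-1}(y_n)\gtrsim N^{-d}$. Put $z=x-y_n$ and $r=A_2(N+|x-b_n|^\tau)$, where $A_2\ge1$, and define
\[
q=p+c_0r^{-\gamma}\big(\delta_z-w_r(\cdot-z)\big).
\]
Then $q$ has total mass $1$, and $|\hat q-\phi|=c_0r^{-\gamma}(1-\chi(r\theta))\le c_0|\theta|^\gamma$. Since $\jb z\lesssim r^{1/\tau}$, we have $\jb y\lesssim r^{1/\tau}\jb{(y-z)/r}$. Consequently
\[
r^{-\gamma}|w_r(y-z)|\lesssim r^{-d-\gamma}\jb{(y-z)/r}^{-d-\alpha}\lesssim\jb y^{-d-\alpha}.
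\]
So $q\ge p/2$ if $c_0$ is small, and then $|\hat q|\le(1+|\phi|)/2\le e^{-c|\theta|^\alpha}$. The probability $K=\frac1n\sum_{k<n}q^k*p^{n-1-k}$ therefore satisfies
\[
\|K-p^{n-1}\|_\infty\lesssim c_0\int n|\theta|^\gamma e^{-cn|\theta|^\alpha}d\theta\lesssim c_0N^{-d}.
\]
Thus $K(y_n)\gtrsim N^{-d}$ for $c_0$ small, uniformly in $A_2$. Finally,
\[
q^n(x)-p^n(x)=nc_0r^{-\gamma}\big(K(y_n)-w_r*K(y_n)\big),\qquad\|w_r*K\|_\infty\lesssim r^{-d}\le A_2^{-d}N^{-d}.
\]
Taking $A_2$ large proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CJR}]
Here $\gamma=2+\alpha$, $\tau=(1+\alpha)/(3+\alpha)$ and $b_n=O(N)$. We have
\[
E_n(x)-\bar p^n(x)=N^{-1}\Fi\Big[e^{-\psi}\sum_{j=1}^M\frac{(n\kappa(\cdot/N))^j}{j!}\Big](x/N).
\]
The function in brackets, multiplied by $N^{\beta_1-\alpha}$, satisfies the hypothesis of Lemma \ref{lem:symbol} with $\lambda=\beta_1$, uniformly in $n$. So $|E_n(x)-\bar p^n(x)|\lesssim n(N+|x|)^{-1-\beta_1}$, and Theorem \ref{thm:main} gives \eqref{eq:cor}.

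Since $s_*<1+\beta_1$, it suffices to consider $0\le s\le1+\beta_1$. For such $s$ the difference $E_n-\bar p^n$ satisfies \eqref{eq:weight}. By Theorems \ref{thm:main} and \ref{thm:opt}(i), \eqref{eq:weight} then holds for all laws with the given expansion if and only if
\[
\jb{R/N}^s(N+R^\tau)^{-\gamma}\lesssim N^{-\beta_1}\qquad\text{for all }n\ge1,\ R\ge0.
\]
Letting $R\to\infty$ forces $s\le\tau\gamma$. In that case the left side is largest, up to a constant, at $R=N^{1/\tau}$. There the inequality reads $2s/(1+\alpha)\le\gamma-\beta_1$. Together the two conditions say $s\le s_*$.
\end{proof}

\section{Proofs for the Green's function and the potential kernel}\label{sec:green}

Away from $0$, the distribution $-\Fi\psi$ coincides with $\nu$. So under the present assumptions $\nu$ has a smooth density, $\omega(u)\asymp u^d$ for $u\le1$, and $\rho(R)\asymp\jb R^\tau$.

\begin{proof}[Proof of Theorem \ref{thm:green}]
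\emph{The expansion.} Let $W=\sum_{n\ge0}D_n$. The series converges uniformly because $d+\gamma>2\alpha$. Use (b) with $Q_n$ in place of $E_n$, together with $b_n=O(N)$ and the rapid decay of $D_0$. For $|x|\ge2$,
\begin{equation}\label{eq:W}
|W(x)|\lesssim|x|^{-\tau\gamma}\sum_{N\le|x|^\tau}n^{1-d/\alpha}+\sum_{N>|x|^\tau}n^{1-(d+\gamma)/\alpha}\lesssim\mathcal E(|x|).
\end{equation}
If $\alpha<d$, summing the geometric series gives
\[
g=W+\Fi\big[\chi(\cdot/\eps)/(1-e^{\kappa-\psi})\big].
\]
Insert \eqref{eq:h}. By Lemma \ref{lem:symbol}, $h_*$ contributes $O(|x|^{2\alpha-d-\gamma})=o(\mathcal E(|x|))$. The term $h_\lambda$ contributes $H_\lambda(x)$ up to a rapidly decreasing error, since $\Fi[(1-\chi(\cdot/\eps))h_\lambda]$ decays rapidly by integration by parts.

If $d=1\le\alpha$, we have instead
\[
a(x)=W(x)-W(0)+\frac1{2\pi}\int\chi(\theta/\eps)\frac{e^{-i\theta x}-1}{1-e^{(\kappa-\psi)(\theta)}}\,d\theta.
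\]
Now $h_*$ contributes a constant plus $o(\mathcal E(|x|))$. The contribution of $h_\lambda$ has derivative $\Fi[-i\theta h_\lambda\chi(\cdot/\eps)]$ in $x$, which equals $H_\lambda'$ up to a rapidly decreasing error. On each half-line this contribution is therefore $H_\lambda$ plus a constant, up to such an error. In both cases the remainder in the theorem is $W(x)+o(\mathcal E(|x|))$.

It remains to show that, for the law $\tilde p$, we have $\sup_{|x|\ge R_k/4}|W(x)|\gtrsim\mathcal E(R_k)$ for large $k$. From now on $D_n$, $W$, $X$ and $\phi$ refer to $\tilde p$. We write $R=R_k$ and $\rho=\rho_k$, so that $R^{-d-\alpha}\asymp\rho^{-d-\gamma}$.

\emph{Optimality for $d\ge2\alpha$.} Fix a small $\eta>0$. For $1\le N\le\eta\rho$, \eqref{eq:K2} gives $|Q_n(z_k)|\lesssim nR^{-d-\alpha}$. For $N>\eta\rho$ we use (a). Hence
\[
W(z_k)\ge\sum_{1\le N\le\eta\rho}\tilde p^n(z_k)-O(\rho^{2\alpha-d-\gamma}).
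\]
If $d>2\alpha$, the term $n=1$ is $\gtrsim\rho^{-\gamma}$ and dominates the error. If $d=2\alpha$, then (a) and $\bar p^1(0)>0$ give $\tilde p^{n-1}(0)\gtrsim N^{-d}$ for large $n$. By \eqref{eq:jump} with $y=0$, the sum is then $\gtrsim\rho^{-\gamma}\log\rho$.

\emph{Optimality for $d<2\alpha$.} Let $r=\eta\rho$ and $F_r=F(\cdot/r)$. By \eqref{eq:K2}, $|Q_1(y)|\lesssim\jb y^{-d-\alpha}$. So, for $\eta$ small and fixed, and $L$ and $k$ large,
\begin{equation}\label{eq:low}
D_1*F_r(z_k)\ge m_k-Cr^dR^{-d-\alpha}-C(r/R)^L\gtrsim\rho^{-\gamma}.
\end{equation}
Put $U_1=(\delta_0-\tilde p)*F_r$, $U_2=(\delta_0-Q_1)*w_r$ and $U=U_1*U_2$. The transform of $\sum_{n<m}D_n*U$ is
\[
\hat F_r\big[(1-\hat Q_1)(1-\phi^m)-(1-\phi)(1-\hat Q_1^{\,m})\big].
\]
As $m\to\infty$ it tends boundedly to $\hat F_r\hat D_1$. Therefore $W*U=D_1*F_r$.

We now estimate $U$. Lemma \ref{lem:symbol}, applied to $r^\alpha(1-e^{(\kappa-\psi)(\theta/r)})\chi(\theta)$, gives $|U_2(y)|\lesssim(r+|y|)^{-d-\alpha}$. In particular $\|U_2\|_1\lesssim r^{-\alpha}$. For $U_1$, Taylor's formula gives
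\[
\|U_1\|_1\lesssim r^d\Big(\E\min\{1,|X|^2/r^2\}+r^{-1}\big|\E X\one_{|X|\le r}\big|\Big)\lesssim r^{d-\alpha}.
\]
Here the first expectation is $O(r^{-\alpha})$ by \eqref{eq:basic}. For the second, note that when $|\theta|=1/r$ we have $\theta\cdot\E X\one_{|X|\le r}=\operatorname{Im}\phi(\theta)+O(r^{-\alpha})=O(r^{-\alpha})$, because $\psi$ is homogeneous. Next, \eqref{eq:mass} with $n=1$ and the decay of $F$ give $|U_1(y)|\lesssim\rho^{-\gamma}$ for $|y|\ge R/4$. It follows that
\[
\|U\|_1\lesssim\rho^{d-2\alpha},\qquad\sup_{|y|\ge R/2}|U(y)|\lesssim\rho^{-\gamma-\alpha}+\rho^{d-\alpha}R^{-d-\alpha}\lesssim\rho^{-\gamma-\alpha}.
\]
Combining this with \eqref{eq:low} and $|z_k|\ge7R/8$,
\[
\rho^{-\gamma}\lesssim W*U(z_k)\lesssim\rho^{d-2\alpha}\sup_{|x|\ge R/4}|W(x)|+\rho^{-\gamma-\alpha}\sum_{|x|<R/4}|W(x)|.
\]
We have $\tau(d+\gamma-2\alpha)=d+\alpha-2\alpha\tau$. So by \eqref{eq:W} the last sum is $O((1+R^{2\alpha\tau-\alpha})\log R)$, which is $o(\rho^\alpha)$ because $\tau<1$. Hence $\sup_{|x|\ge R/4}|W(x)|\gtrsim\rho^{2\alpha-d-\gamma}\asymp\mathcal E(R)$.
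\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SRT}]
The terms $H_\lambda$ with $\lambda>-\alpha$ are $o(|x|^{\alpha-d})$. If $d\le2\alpha$, then $2\alpha\gamma>d(d-\alpha)$ automatically, and $\mathcal E(R)=o(R^{\alpha-d})$ because $d+\alpha-2\alpha\tau>d-\alpha$. If $d>2\alpha$, then $\mathcal E(R)=o(R^{\alpha-d})$ exactly when $\tau\gamma>d-\alpha$, that is, when $2\alpha\gamma>d(d-\alpha)$. Otherwise $\mathcal E(R)\ge R^{\alpha-d}$. Both claims now follow from Theorem \ref{thm:green}.
\end{proof}

\appendix
\section{Estimates for the L\'evy measure and the approximating kernels}

\begin{lemma}\label{lem:symbol}
Let $\lambda>-d$ and $G\in C^\infty(\R^d\setminus\{0\})$. Suppose that $|\partial^jG(\theta)|\le C_{j,L}|\theta|^{\lambda-|j|}\jb\theta^{-L}$ for all $j$ and $L$. Then $|\Fi G(x)|\lesssim\jb x^{-d-\lambda}$, with a constant depending only on $d$, $\lambda$ and the $C_{j,L}$.
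\end{lemma}

\begin{proof}
Use a smooth dyadic partition of unity. By integration by parts, the piece supported where $|\theta|\asymp s$ contributes $O(s^{d+\lambda}\jb s^{-L}\jb{sx}^{-L})$. Take $L>d+\lambda$ and sum over $s\in2^{\Z}$.
\end{proof}

\begin{lemma}\label{lem:rho}
\begin{itemize}
\item[(i)] The function $\omega(u)/u$ is non-decreasing on $(0,1]$, and $\omega(tu)\lesssim t^d\omega(u)$ for $t\ge1$. In particular $\omega(u)\gtrsim\min\{1,u^d\}$. The function $\Lambda$ is non-decreasing in $r$ and non-increasing in $R$. It changes by a bounded factor when $r$ or $R$ does, and $\Lambda(r/N,R/N)=n\Lambda(r,R)$.
\item[(ii)] For all $z,r,R$ we have $\nu(B(z,r)\cap\{|y|\ge R\})\lesssim\Lambda(r,R)$. If $r\le R/2$, there is $z$ with $|z|=R$ and $\nu(B(z,r))\gtrsim\Lambda(r,R)$.
\item[(iii)] For $R,t\ge1$ we have $1\le\rho(R)\le R$, $\ \Lambda(\rho(R),R)\asymp\rho(R)^{-\gamma}$, and
\[
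t^{\frac{1+\alpha}{1+\gamma}}\lesssim\rho(tR)/\rho(R)\lesssim t^{\tau}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) A cap of radius $tu$ is covered by $O(t^{d-1})$ caps of radius $u$. The other statements follow from this and the definitions.

(ii) The upper bound is clear for $r\ge R$. For $r<R$, the moduli of the points of $B(z,r)\cap\{|y|\ge R\}$ lie in a subinterval of $[R,\infty)$ of length $2r$, and their directions lie in a cap of radius $2r/R$. For the lower bound, $B(R\xi,r)$ contains $\{t\xi':R\le t\le R+r/2,\ |\xi'-\xi|\le r/(2R)\}$.

(iii) The number $u=\rho(R)/R$ is the infimum of those $u\in(0,1]$ with $u^\gamma\omega(u)\ge R^{\alpha-\gamma}$. Since $\omega\le1$, we get $\rho(R)\ge1$. By (i), $u^\gamma\omega(u)\asymp R^{\alpha-\gamma}$, which is the second claim. Let $u'=\rho(tR)/(tR)\le u$. Using (i) again,
\[
(u/u')^{\gamma+1}\le\frac{u^\gamma\omega(u)}{u'^\gamma\omega(u')}\lesssim(u/u')^{\gamma+d},
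\]
and the middle term is $\asymp t^{\gamma-\alpha}$. This gives the last claim.
\end{proof}

Let $Y$ be compound Poisson with intensity $\nu\one_{|y|>1}$. Let $V$ be independent of $Y$, with density proportional to $\jb v^{-d-\alpha}$.

\begin{lemma}\label{lem:kernel}
For $Z\in\{Y,Y+V\}$ and all $z\in\R^d$, $0<r\le\infty$ and $R>0$,
\begin{equation}\label{eq:conc}
\P(Z\in B(z,r),\ |Z|\ge R)\lesssim\Lambda(r,R).
\end{equation}
Let $n\ge1$ and $T_n\in\{Q_n,E_n\}$. Then
\begin{equation}\label{eq:rep}
T_n(x)=N^{-d}\,\E\,G_n\Big(\frac{x-b_n}N-Y\Big),\qquad\int G_n=1,\qquad|G_n(v)|\lesssim\jb v^{-d-\beta_1}.
\end{equation}
Moreover $\|T_n\|_1\lesssim1$, and for $N\le r\le\infty$ and $R>0$,
\begin{align}
\sum_{y\in B(z,r),\ |y-b_n|\ge R}|T_n(y)|&\lesssim n\Lambda(r,R),\label{eq:K1}\\
\sup_{|x-b_n|\ge R}|T_n(x)|&\lesssim nN^{-d}\Lambda(N,R).\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rho}(i) and (ii), inequality \eqref{eq:conc} holds for $V$ and for a single jump of $Y$. Suppose that $Y$ has $k$ jumps and $|Z|\ge R$. Then one of the at most $k+1$ summands of $Z$ has modulus at least $R/(k+1)$. Given the other summands, it must lie in a fixed ball of radius $r$. So the conditional probability of the event in \eqref{eq:conc} is $\lesssim(k+1)^{1+\alpha+d}\Lambda(r,R)$. Summing against the Poisson weights gives \eqref{eq:conc}.

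By \eqref{eq:scale}, $T_n(x)=N^{-d}\Fi[e^{-\psi_0}t_n]((x-b_n)/N)$. Here $t_n=\chi(\cdot/(\eps N))e^{\kappa^{(n)}}$ or $t_n=\sum_{j\le M}(\kappa^{(n)})^j/j!$, where
\[
\kappa^{(n)}=n\kappa(\cdot/N)=\sum_{\beta\in J}N^{\alpha-\beta}\kappa_\beta.
\]
Write $e^{-\psi_0(\theta)}=e^{-\psi_<(\theta)}\E e^{i\theta\cdot Y}$, where $\psi_<$ is the part of the integral defining $\psi_0$ over $|y|\le1$. The function $\psi_<$ is smooth, its derivatives grow at most polynomially, and $\re\psi_<\ge\re\psi-C$. Uniformly in $n$ we have $|\partial^j\kappa^{(n)}|\lesssim|\theta|^{\beta_1-|j|}\jb\theta^\gamma$, and $|\kappa^{(n)}|\le\frac12\re\psi$ on $B(0,2\eps N)$.

Hence $e^{-\psi_<}t_n$ is a sum of two terms. The first, $e^{-\psi_<}\chi(\cdot/(\eps N))$ or $e^{-\psi_<}$, is bounded in Schwartz space. The second satisfies the hypothesis of Lemma \ref{lem:symbol} with $\lambda=\beta_1$, uniformly in $n$. This proves \eqref{eq:rep} with $G_n=\Fi[e^{-\psi_<}t_n]$.

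Since $\beta_1>\alpha$, \eqref{eq:rep} implies
\[
|T_n(x)|\lesssim N^{-d}\,\P\big(N(Y+V)\in B(x-b_n,N)\big).
\]
Each point of $\R^d$ lies in $O(N^d)$ of the balls $B(x-b_n,N)$, $x\in\Z^d$. So $\|T_n\|_1\lesssim1$ and $\|T_n\|_\infty\lesssim N^{-d}$. These two bounds give \eqref{eq:K1} and \eqref{eq:K2} for $R\le2N$, where $n\Lambda(N,R)\gtrsim1$. For $R>2N$, both estimates follow from the last display, \eqref{eq:conc} and the identity $\Lambda(r/N,R/N)=n\Lambda(r,R)$.
\end{proof}

\end{document}
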